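# Complete Goal Solving for CLP with Qualification and Proximity, and its Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scheme SQCLP extends constraint logic programming with qualification values and proximity relations. Caballero, Rodríguez-Artalejo and Romero-Díaz obtained a correct goal solving system for it by program transformation. That system can diverge on a set of equations, and the completeness of its practical variant was left as a conjecture. We refute the conjecture and give a system that is sound, complete for all solutions, and decides the equations at every step. We then determine the cost of this decision. For every finite proximity relation over a linear qualification domain, such as $[0,1]$, unification is in P, NP-complete or PSPACE-complete, according to an explicit criterion. For strict finite relations over an arbitrary qualification domain, with all thresholds allowed, it is in P or PSPACE-complete.

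## 1 Introduction

Logic programs can represent uncertain knowledge by attaching degrees to clauses, or by allowing different symbols to unify to some degree. The scheme SQCLP (Rodríguez-Artalejo and Romero-Díaz 2010) adds both devices to constraint logic programming (CLP). Its parameters are a proximity relation $\mathcal S$, a qualification domain $\mathcal D$ and a constraint domain $\mathcal C$.

Our starting point is Theorem 4.5 of Caballero et al. (2012), a paper we cite as CRR. If $\mathcal D$ is existentially expressible in $\mathcal C$, that theorem turns a correct goal solving system for CLP into a sound and weakly complete one for SQCLP. The translation replaces equality by a recursive predicate, so even two equations can generate an infinite search tree (CRR, Example 5.2). CRR therefore use two pruned implementations, (B) and (C). They conjecture that (B) is complete in a flexible sense and leave the completeness of (C) open for transitive relations. They also list complete unification and resolution for non-transitive relations as future work.

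Unification modulo a transitive relation was studied by Sessa (2002). For non-transitive relations, Julián-Iranzo and Rubio-Manzano (2015) and Julián-Iranzo and Sáenz-Pérez (2021) use a more restrictive notion of closeness, based on blocks of mutually close symbols. The work closest to ours is that of Kutsia and Pau (2020), who give a terminating, sound and complete unification algorithm for the unrestricted notion, with degrees in $[0,1]$ and one threshold. Dundua et al. (2020) treat several similarity relations at once. NP-hardness for some relations follows directly from graph retraction (Feder and Hell 1998). We know of no earlier PSPACE-hardness result or classification for proximity unification.

Several of our methods come from other areas. Unifying shapes first, searching them in polynomial space, and encoding quantified formulas in terms are ideas from structural subtyping (Tiuryn 1992; Frey 2002). The use of dismantling follows Larose et al. (2007). Our hardness gadget is a form of the pentagons of Bova et al. (2013). Lemma 4.4 extends results on reflexive graphs (Larose et al. 2005; Maróti and Zádori 2012) to nested families of relations.

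The results of this paper are:

a) A classification of unification modulo a finite proximity relation (Theorem 4.1). It places every such problem in NP or proves it PSPACE-complete. It also separates P from NP-completeness for all linear qualification domains, and gives a P versus PSPACE dichotomy for strict relations. Four constants already suffice for PSPACE-completeness.

b) A strengthening of CRR's theorem (Theorem 5.1). The expressibility hypothesis is removed, completeness extends to non-ground solutions, and equations are decided at the cost found in (a).

c) Counterexamples to the completeness of (B) and (C).

One case of the classification remains open and is stated in Section 6.

Section 2 recalls SQCLP and the results on constraint satisfaction that we use. Section 3 gives the unification algorithms, and Section 4 gives the lower bounds and the classification. Section 5 treats goal solving, and Section 6 concludes.

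## 2 The Scheme SQCLP and its Unification Problems

### 2.1 Domains and Proximity Relations

Terms are built from variables and *symbols*. A symbol is a data constructor, of which there are infinitely many of each arity, or a basic value, which has arity 0. A constraint domain $\mathcal C$ interprets primitive predicates over ground terms. A *valuation* maps all variables to ground terms, and $\mathrm{Sol}(\Pi)$ is the set of valuations satisfying the constraints $\Pi$. We call $\mathcal C$ *flat* if primitive atoms hold only when all their arguments are basic values. The real domain of CRR is flat.

A qualification domain $\mathcal D$ is a lattice $(D,\sqsubseteq)$ with bottom $\mathbf b$, top $\mathbf t$ and an operation $\circ$. This operation is associative, commutative and monotone, has unit $\mathbf t$ and zero $\mathbf b$, and distributes over $\sqcap$. In particular $d\circ e\sqsubseteq d\sqcap e$. The domain is *linear* if $\sqsubseteq$ is total, and *stable* if $d\circ e\ne\mathbf b$ whenever $d,e\neq\mathbf b$. The domain $\mathcal U=[0,1]$ with multiplication has both properties.

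A proximity relation $\mathcal S$ is a symmetric $D$-valued function on pairs of symbols and pairs of defined predicates. It satisfies $\mathcal S(x,x)=\mathbf t$ and gives degree $\mathbf b$ to pairs of different arities. It extends to terms by
$$\mathcal S(f(\bar t),g(\bar s))=\mathcal S(f,g)\sqcap\textstyle\bigsqcap_i\mathcal S(t_i,s_i).$$
A variable has degree $\mathbf t$ with itself and $\mathbf b$ with every other term. Induction gives
$$\mathcal S(t,s)\sqsubseteq\mathcal S(t\sigma,s\sigma)\quad\text{for every substitution }\sigma. \tag{1}$$

We call $\mathcal S$ *finite* if only finitely many pairs $x\ne y$ have degree other than $\mathbf b$, and *strict* if no such pair has degree $\mathbf t$. For finite $\mathcal S$, let $L$ be the finite set of meets of values of $\mathcal S$, with $\mathbf b$ removed. Then $\mathcal S(t,s)\in L\cup\{\mathbf b\}$ for all terms.

**Definition 2.1 (Unification Problems).** Let $\Lambda\subseteq D\setminus\{\mathbf b\}$ be finite and nonempty. An instance of $\mathrm{Unif}(\mathcal S,\Lambda)$ is a finite set of equations $t\approx_\lambda s$ with $\lambda\in\Lambda$, the terms being written as trees. It is *solvable* if some valuation $\eta$ satisfies $\lambda\sqsubseteq\mathcal S(t\eta,s\eta)$ for each equation.

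### 2.2 Programs, Goals and Solutions

A clause has the form $p(\bar t)\xleftarrow{\alpha}B_1\sharp w_1,\dots,B_m\sharp w_m$, where $\alpha\neq\mathbf b$. Each $B_j$ is a defined atom, a primitive atom or an equation. Each threshold $w_j$ is a value other than $\mathbf b$, or the mark "?", which imposes no condition.

For satisfiable $\Pi$ and $d\ne\mathbf b$, statements $A\sharp d\Leftarrow\Pi$ are derived from a program by three rules.

- **SQPA** applies if $A$ is primitive and $\Pi\models A$.
- **SQEA** applies if $A$ is $t==s$ and there are $\hat t,\hat s$ with $\Pi\models t==\hat t$, $\Pi\models s==\hat s$ and $d\sqsubseteq\mathcal S(\hat t,\hat s)$.
- **SQDA** derives $p'(\bar t')\sharp d\Leftarrow\Pi$ using a clause as above and a substitution $\theta$. Its premises are $(t_i'==t_i\theta)\sharp d_i\Leftarrow\Pi$ and $B_j\theta\sharp e_j\Leftarrow\Pi$. Each $e_j$ must meet the threshold $w_j$, and $d\sqsubseteq\mathcal S(p',p)\sqcap\bigsqcap_i d_i\sqcap(\alpha\circ\bigsqcap_j e_j)$ must hold.

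A goal $G$ consists of atoms $A_i\sharp W_i$, with distinct qualification variables $W_i$ and thresholds $\beta_i$. A *solution* is a triple $\langle\sigma,\mu,\Pi\rangle$ such that each $W_i\mu$ meets $\beta_i$ and each $A_i\sigma\sharp W_i\mu\Leftarrow\Pi$ is derivable. It is *ground* if $\Pi=\emptyset$ and all $A_i\sigma$ are ground.

CRR call a goal solving system *correct* if all its answers are solutions and every ground solution is subsumed by an answer. For this it suffices that the answers are exactly the ground solutions.

### 2.3 Tools from Constraint Satisfaction

Let $\mathbb B$ be a finite structure with finitely many relations. $\mathrm{CSP}(\mathbb B)$ is the satisfiability problem for conjunctions of atoms over $\mathbb B$, *with elements of $\mathbb B$ allowed as constants*. A *pp-formula* is an existentially quantified conjunction of atoms and equalities. A *polymorphism* is a homomorphism $\mathbb B^k\to\mathbb B$. We need three kinds of idempotent operations of arity at least 3.

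- A *near-unanimity* (NU) operation returns $x$ whenever all arguments but one equal $x$.
- A *weak near-unanimity* (WNU) operation has a value on $(x,\dots,y,\dots,x)$ that is independent of the position of $y$.
- An *edge* operation returns $x$ on $(y,y,x,\dots,x)$, on $(y,x,y,x,\dots,x)$, and on every tuple of $x$'s with a single $y$ at a position $\geq4$.

An NU operation becomes an edge operation when a dummy first argument is added. We use the following published results.

**(F1)** $\mathrm{CSP}(\mathbb B)$ is in P if $\mathbb B$ has a WNU polymorphism (Bulatov 2017; Zhuk 2020). Otherwise it is NP-complete (Bulatov et al. 2005; Maróti and McKenzie 2008).

**(F2)** $\mathbb B$ has an edge polymorphism iff its polymorphisms generate a congruence modular variety (Berman et al. 2010; Barto 2018). By Day (1969), modularity is equivalent to the existence of polymorphisms $m_0,\dots,m_n$ in variables $x,y,z,u$ such that $m_0=x$, $m_n=u$, $m_i(x,y,y,x)=x$, and $m_i,m_{i+1}$ agree on $(x,x,u,u)$ for even $i$ and on $(x,y,y,u)$ for odd $i$.

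**(F3)** Suppose that there are ternary polymorphisms $d_0=x,d_1,\dots,d_n=z$ with $d_i(x,y,x)=x$, such that any two consecutive ones agree on all $(x,x,y)$ or on all $(x,y,y)$. These are Jónsson operations, and $\mathbb B$ then has an NU polymorphism (Barto 2013).

**(F4)** A *tolerance* of an algebra is a reflexive, symmetric, compatible binary relation. In a congruence modular variety, tolerances satisfy $\tau^*\cap\tau'^*=(\tau\cap\tau')^*$, where $^*$ denotes transitive closure (Czédli et al. 2005).

**(F5)** A nonempty relation invariant under all polymorphisms of $\mathbb B$ is pp-definable in $\mathbb B$ (Geiger 1968). A relation invariant under a $k$-ary NU operation is the conjunction of its projections onto fewer than $k$ coordinates (Baker and Pixley 1975).

**(F6)** Fix an edge operation. Every invariant relation has a *compact representation*: a subset, of size polynomial in the arity, that determines the relation. Suppose a pp-formula uses compactly represented relations and explicitly listed invariant relations. Then a compact representation of the relation it defines is computable in polynomial time. In particular, its satisfiability can be tested in polynomial time.

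Idziak et al. (2010) prove (F6) for the addition of one explicitly listed constraint, and the general form follows. A representation must have the same projections as the relation onto boundedly many coordinates. It must also witness the same forks of a specified kind, a fork being a pair of tuples that agree before a given coordinate and have given values there. Both requirements survive products and projections onto initial coordinates, and redundant tuples can be discarded. Every pp-formula is obtained from a product by adding listed constraints, including equalities, and projecting onto initial coordinates.

## 3 Solving Unification Problems

In this section and the next, $\mathcal S$ is finite, and $\mathcal S$ and $\Lambda$ are fixed. Let $A$ be the set of symbols whose degree with some other symbol is not $\mathbf b$. We assume $A\ne\emptyset$, since otherwise unification is syntactic. Define
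$$E_\lambda=\{(a,a')\in A^2:\lambda\sqsubseteq\mathcal S(a,a')\},\qquad\mathbb A=(A;(E_\lambda)_{\lambda\in\Lambda}).$$
These relations are reflexive and symmetric. We write $E_\lambda(a)$ for the set of neighbours of $a$.

**Definition 3.1 (Stiff Retract).** An element $a$ is *dominated* by $a'\ne a$ if $E_\lambda(a)\subseteq E_\lambda(a')$ for all $\lambda\in\Lambda$. Delete dominated elements one at a time, always working in the remaining induced substructure, until none is left. The result $\mathbb K$, with domain $K$, is a *stiff retract* of $\mathbb A$.

Fix one such sequence, of length $\delta$. Each deletion gives a retraction sending $a$ to $a'$. Composing the first $j$ of them gives endomorphisms $r_0=\mathrm{id},r_1,\dots,r_\delta$ of $\mathbb A$, and $r=r_\delta$ retracts $\mathbb A$ onto $\mathbb K$. By domination and symmetry,
$$(a,b)\in E_\lambda,\ |i-j|\le1\ \Longrightarrow\ (r_i(a),r_j(b))\in E_\lambda. \tag{2}$$

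### 3.1 Unfolding a Problem

The *class* of a symbol is its connected component in the graph $\{(f,g):\mathcal S(f,g)\ne\mathbf b\}$. The members of a class have the same arity, and classes outside $A$ are singletons. Let $[t]$ be obtained from $t$ by replacing each symbol with its class.

Let $U$ be an instance of size $n$, with set of subterms $T$. If $U$ is solvable, then the equations $[t]=[s]$, for $t\approx_\lambda s$ in $U$, are syntactically unifiable. We test this first and reject on failure. Otherwise let $\theta$ be an idempotent most general unifier, and call $\mathrm{sh}(t)=[t]\theta$ the *shape* of $t\in T$. Syntactic unification on dags computes the shapes in polynomial time, and every subterm of a shape is again the shape of a member of $T$. Thus there are at most $n$ shapes, each of depth at most $n$, although a shape may have exponentially many positions.

A *cell* is a pair $(t,w)$, where $t\in T$ and $w$ is a position of $\mathrm{sh}(t)$ carrying a class contained in $A$. A *labelling* is a map $\ell$ from cells to $A$ that satisfies the following conditions whenever the cells involved exist:

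- **(L1)** $(\ell(t,w),\ell(s,w))\in E_\lambda$ for each equation $t\approx_\lambda s$;
- **(L2)** $\ell(f(\bar t),iw)=\ell(t_i,w)$;
- **(L3)** $\ell(f(\bar t),\varepsilon)=f$.

Reading (L2) from left to right reduces each cell to a unique *normal* cell. This is either $(X,w)$ with $X$ a variable, or a *pin* $(f(\bar t),\varepsilon)$. Let $\Gamma$ be the graph on normal cells with the $\lambda$-edges prescribed by (L1). Labellings correspond to homomorphisms $\Gamma\to\mathbb A$ that give the pins their values (L3).

**Lemma 3.1 (Unfolding).** $U$ is solvable iff it has a labelling.

*Proof.* [⇒] If $\eta$ solves $U$, then $[t\eta]$ is an instance of $\mathrm{sh}(t)$. Let $\ell(t,w)$ be the symbol of $t\eta$ at $w$. Conditions (L1)–(L3) are immediate.

[⇐] All vertices of a component of $\Gamma$ carry the same class. If the component contains a pin, connectivity forces the values of $\ell$ into this class. On any other component, reset $\ell$ to a constant from the class. By reflexivity this is still a labelling.

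Build $X\eta$ from $\mathrm{sh}(X)$ as follows. Put $\ell(X,w)$ at each cell, the unique member of the class at every other non-variable position, and one fixed constant at all variable positions. By (L2) and (L3), the same description holds for $t\eta$ for every $t\in T$. The two sides of an equation have the same shape, so (L1) shows that $\eta$ is a solution. ∎

**Lemma 3.2 (Recursion over Shapes).**

1. $\mathrm{Unif}(\mathcal S,\Lambda)$ is in PSPACE.
2. Suppose that $\mathbb B\in\{\mathbb A,\mathbb K\}$ has an edge polymorphism. Given $U$ and a list of normal cells with values in $\mathbb B$, one can decide in polynomial time whether some homomorphism $\Gamma\to\mathbb B$ takes these values.

*Proof.* For a shape $z$, put $T_z=\{t\in T:\mathrm{sh}(t)=z\}$. The *place* $(z,w)$ is the set of cells $(t,w)$ with $t\in T_z$, when these exist. Declare $(z,w)$ to be the parent of $(z',iw)$ whenever $z$ is the $i$-th argument of $z'$. The places form a forest of depth at most $n$, with roots $(z,\varepsilon)$. Condition (L1) acts within a place, (L2) between a place and its parent, and (L3) only at roots.

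For $\mathbb B\in\{\mathbb A,\mathbb K\}$, define relations $Q_z\subseteq B^{T_z}$, proceeding from larger shapes to smaller ones. A tuple $y$ belongs to $Q_z$ iff

- $(y_t,y_s)\in E_\lambda$ for each equation $t\approx_\lambda s$ with $t,s\in T_z$; and
- whenever $z$ is the $i$-th argument of a shape $z'$, some $y'\in Q_{z'}$ satisfies $y'_{f(\bar t)}=y_{t_i}$ for all $f(\bar t)\in T_{z'}$.

By induction, $Q_z$ consists of those assignments to a place $(z,w)$ that extend to all its descendants subject to (L1) and (L2). This set does not depend on $w$.

1. Take $\mathbb B=\mathbb A$. We must check that for each root $(z,\varepsilon)$ some tuple of $Q_z$ satisfies (L3). Depth-first evaluation of the definition has depth at most $n$ and stores one tuple at each level.

2. Each $Q_z$ has arity at most $n$ and a pp-definition of polynomial size from previously defined relations. By (F6) we can compute compact representations of all of them. Their sizes are bounded in terms of $n$ alone, so they do not grow along the recursion.

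   Now take the roots, the places of the listed cells, and all their ancestors. These are polynomially many places. Impose $Q_z$ on each of them, (L2) between them, and the listed values. Singletons are invariant because edge operations are idempotent. This formula is satisfiable iff the required homomorphism exists, and (F6) decides it. ∎

### 3.2 Localizing the Constants

Let $\mathrm{dist}(v)$ be the distance in $\Gamma$ from $v$ to the set of pins, possibly $\infty$. Put
$$N=\{v:\mathrm{dist}(v)\le\delta\},\qquad\partial=\{v:\mathrm{dist}(v)=\delta\},$$
and let $R\subseteq K^\partial$ be the set of restrictions to $\partial$ of all homomorphisms $\Gamma\to\mathbb K$. These homomorphisms need not respect the pins. The next lemma says that far from the pins only $\mathbb K$ matters.

**Lemma 3.3 (Localization).** The subgraph of $\Gamma$ induced on $N$ is computable in polynomial time. There is a labelling iff some homomorphism $h:N\to\mathbb A$ respects the pins and satisfies $(r\circ h)|_\partial\in R$. In that case $h$ can be chosen with $h|_\partial\in R$.

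*Proof.* A cell $(t,w')$ reduces to a normal cell $(u,w)$ only if $w'=pw$ and $u$ occurs in $t$ at position $p$. Thus the edges at $(u,w)$ are obtained from the at most $n$ occurrences of $u$ in $U$. There are at most $n$ pins and $\delta$ is fixed, so breadth-first search computes $N$ in polynomial time.

For a homomorphism $h$ from $\Gamma$ or from $N$ to $\mathbb A$, put
$$h^\circ(v)=r_{\min(\mathrm{dist}(v),\delta)}(h(v)).$$
By (2), $h^\circ$ is a homomorphism. It agrees with $h$ on the pins, and with $r\circ h$ at distance at least $\delta$.

If $\ell$ is a labelling, take $h=\ell^\circ|_N$. Then $h|_\partial=(r\circ\ell)|_\partial\in R$, and $r$ fixes these values.

Conversely, given $h$, choose $g:\Gamma\to\mathbb K$ agreeing with $r\circ h$ on $\partial$. Use $h^\circ$ on $N$ and $g$ elsewhere. Every edge leaving $N$ starts in $\partial$, so the result is a labelling. ∎

**Theorem 3.1 (Upper Bounds).**

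1. If $\mathbb A$ has an edge polymorphism, $\mathrm{Unif}(\mathcal S,\Lambda)$ is in P.
2. If $\mathbb K$ has an edge polymorphism, it is in NP.
3. If $\mathbb K$ has an NU polymorphism, it reduces in polynomial time to $\mathrm{CSP}(\mathbb A)$.

*Proof.* 1. Apply Lemma 3.2(2) to the list of pins.

2. Guess $h$ as in Lemma 3.3, and test $(r\circ h)|_\partial\in R$ by Lemma 3.2(2).

3. Let the NU polymorphism have arity $k$. The relation $R$ is invariant under all polymorphisms of $\mathbb K$, and it is nonempty because constant maps are homomorphisms. By (F5), it is the conjunction of its projections $R_I$ with $|I|<k$. Lemma 3.2(2) computes all of these. Each $R_I$ has a pp-definition $\varphi_I$ in $\mathbb K$, which can be taken from a fixed finite table.

Form an instance of $\mathrm{CSP}(\mathbb A)$ from the edges within $N$, the pin values, and the formulas $\varphi_I$, now read in $\mathbb A$. Quantified variables become new variables, and equalities are eliminated by substitution.

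If a labelling exists, the map $h$ with $h|_\partial\in R$ extends to a solution of this instance, since $\mathbb K$ is a substructure of $\mathbb A$. Conversely, let $h$ be a solution. Applying $r$ to the witnesses of each $\varphi_I$ gives $(r\circ h)|_I\in R_I$. Hence $(r\circ h)|_\partial\in R$, and Lemma 3.3 gives a labelling. ∎

## 4 The Complexity of Unification

We now prove that the absence of an edge polymorphism of $\mathbb K$ always causes PSPACE-hardness. Combined with Theorem 3.1, this gives the classification.

### 4.1 Encoding Arrays as Terms

Let $\mathbb B\in\{\mathbb A,\mathbb K\}$. An *array of level $i$* is a map $\{1,2\}^i\to B$. An *expression* of level $i$ is one of the following:

- an array variable of level $i$;
- an element of $B$, if $i=0$;
- a pair $\langle V_1,V_2\rangle$ of expressions of level $i-1$, if $i>0$, with value $\langle V_1,V_2\rangle[jw]=V_j[w]$.

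An *array system* is a finite set of constraints $E_\lambda(V,V')$ between expressions of equal level. Each constraint must hold at every index.

**Lemma 4.1 (Arrays).** Satisfiability of array systems over $\mathbb B$ reduces in polynomial time to $\mathrm{Unif}(\mathcal S,\Lambda)$. In particular, so does $\mathrm{CSP}(\mathbb A)$.

*Proof.* Choose a constant $c$ and a binary constructor $p$ outside $A$. Translate $a\in B$ to $a(c,\dots,c)$, a pair $\langle V_1,V_2\rangle$ to $p(V_1,V_2)$, and $E_\lambda$ to $\approx_\lambda$. A satisfying assignment gives a unifier by writing each array as a complete $p$-tree.

For the converse take $\mathbb B=\mathbb K$; for $\mathbb A$, use the identity in place of $r$. Fix $a_0\in K$. For a ground term $t$ and a word $w$, let $\mathrm{val}(t,w)=r(a)$ if $t$ has a symbol $a\in A$ at position $w$, and let $\mathrm{val}(t,w)=a_0$ otherwise. If $\lambda\sqsubseteq\mathcal S(t,s)$, then $(\mathrm{val}(t,w),\mathrm{val}(s,w))\in E_\lambda$ for all $w$. Moreover,
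$$\mathrm{val}(p(t_1,t_2),jw)=\mathrm{val}(t_j,w),\qquad\mathrm{val}(a(c,\dots,c),\varepsilon)=a\quad(a\in K).$$
So any unifier $\eta$ gives the satisfying assignment $V[w]=\mathrm{val}(V\eta,w)$.

Finally, $\mathrm{CSP}(\mathbb A)$ is the case of systems of level 0. ∎

### 4.2 Encoding Quantified Formulas

Let $F$ be the set of idempotent binary polymorphisms of $\mathbb K$. It contains the projections $\pi_1$ and $\pi_2$. Let $H\subseteq F^3$ consist of the triples
$$\bigl(g(x,x,x,x,y,y),\ g(x,x,y,y,x,y),\ g(x,y,x,y,x,y)\bigr),$$
where $g$ ranges over the idempotent 6-ary polymorphisms. Put $H_\varphi=\{(\psi,\chi):(\varphi,\psi,\chi)\in H\}$. The first coordinate acts as a switch.

**Lemma 4.2 (Switch).** $H_{\pi_1}=F^2$, and $H_{\pi_2}$ is reflexive and symmetric. If $\mathbb K$ has no edge polymorphism, then $(\pi_1,\pi_2)\notin H_{\pi_2}^*$.

*Proof.* The polymorphism $\psi(\chi(z_1,z_2),\chi(z_3,z_4))$ yields the triple $(\pi_1,\psi,\chi)$. The polymorphism $\psi(z_5,z_6)$ yields $(\pi_2,\psi,\psi)$. Exchanging the second and third arguments of $g$ gives symmetry.

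Suppose that $\pi_1=\psi_0,\psi_1,\dots,\psi_k=\pi_2$ is an $H_{\pi_2}$-chain, with $g_j$ witnessing $(\psi_{j-1},\psi_j)$. Define $m_0=x$, $m_{2k+1}=u$ and
$$m_{2j-1}=g_j(y,y,z,z,x,u),\qquad m_{2j}=g_j(y,z,y,z,x,u)\qquad(1\le j\le k).$$
Since $g_j(y,y,y,y,x,x)=x$, all these operations satisfy $m_i(x,y,y,x)=x$. The operations $m_{2j-1}$ and $m_{2j}$ agree when $y=z$. For $0\le j\le k$, both $m_{2j}$ and $m_{2j+1}$ take the value $\psi_j(x,u)$ on $(x,x,u,u)$. These are Day's identities, so (F2) gives an edge polymorphism. ∎

**Lemma 4.3 (Hardness).** If $\mathbb K$ has no edge polymorphism, then $\mathrm{Unif}(\mathcal S,\Lambda)$ is PSPACE-hard.

*Proof.* We translate a quantified Boolean formula with variables $u_1,\dots,u_n$, quantified in this order, into an array system over $\mathbb K$. We may assume that the matrix is a conjunction of clauses with three literals each. An index $w=w_i\cdots w_1$ represents the assignment in which $u_j$ is true iff $w_j=1$.

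A *block* of level $i$ is a family $B=(B_{ab})_{a,b\in K}$ of expressions of level $i$. Its value at $w$ is the binary operation $B[w]:(a,b)\mapsto B_{ab}[w]$. Blocks are paired entrywise.

*Copying.* Exact equality may be unavailable, so we use stiffness to copy values. A *copy* of $B$ is a block $B'$ of new variables, subject to
$$E_\lambda(B'_{ab},B_{a'b'})\qquad\text{for all }\lambda\in\Lambda\text{ and }(a,a'),(b,b')\in E_\lambda.$$
If $B[w]=\pi_1$, these constraints say at $w$ that $E_\lambda(a)\subseteq E_\lambda(B'_{ab}[w])$ for all $\lambda$. As no element of $\mathbb K$ is dominated, they hold iff $B'[w]=\pi_1$. The same argument applies to $\pi_2$.

*Constants and literals.* Put $P^0_{ab}=a$, let $P^{i+1}$ be a copy of $\langle P^i,P^i\rangle$, and put $\bar P^i_{ab}=P^i_{ba}$. At every index, $P^i$ has value $\pi_1$ and $\bar P^i$ has value $\pi_2$.

Let $Z^j_{u_j}$ be a copy of $\langle P^{j-1},\bar P^{j-1}\rangle$, and $Z^j_{\neg u_j}$ a copy of $\langle\bar P^{j-1},P^{j-1}\rangle$. Carry each literal $l$ to the later levels by letting $Z^{i+1}_l$ be a copy of $\langle Z^i_l,Z^i_l\rangle$. The constraints so far have exactly one solution. In it, $Z^n_l[w]$ is $\pi_1$ if $w$ makes $l$ true, and $\pi_2$ otherwise.

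A *fresh block* of level $i$ has diagonal entries $P^i_{aa}$ and new variables elsewhere. Thus every block we use has idempotent values.

*The switch.* For blocks $B,B',B''$ of the same level, define a system $H(B,B',B'')$ with one expression $G_q$ for each $q\in K^6$. Set $G_{aaaabb}=B_{ab}$ for all $a,b$. For $a\ne b$, set $G_{aabbab}=B'_{ab}$ and $G_{ababab}=B''_{ab}$. All these tuples are distinct. The other $G_q$ are new variables. Impose $E_\lambda(G_q,G_{q'})$ for every $\lambda$-edge $(q,q')$ of $\mathbb K^6$.

At an index $w$, the constraints say that $q\mapsto G_q[w]$ is a polymorphism. So they can be satisfied at $w$ iff $(B[w],B'[w],B''[w])\in H$.

*Quantifiers and clauses.* Put $I^0=P^0$ and $O^0=\bar P^0$, and take fresh blocks $I^i,O^i$ for $1\le i\le n$. If $u_{i+1}$ is universal, impose
$$H(\bar P^{i+1},\langle I^i,I^i\rangle,I^{i+1}),\qquad H(\bar P^{i+1},\langle O^i,O^i\rangle,O^{i+1}).$$
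If it is existential, take a fresh block $M^i$ and impose
$$H(\bar P^{i+1},\langle I^i,M^i\rangle,I^{i+1}),\qquad H(\bar P^{i+1},\langle M^i,O^i\rangle,O^{i+1}).$$
For each clause $l_1\vee l_2\vee l_3$, take fresh blocks $C,C'$ of level $n$ and impose
$$H(Z^n_{l_1},I^n,C),\qquad H(Z^n_{l_2},C,C'),\qquad H(Z^n_{l_3},C',O^n).$$
The whole system has polynomial size.

*Correctness.* Regard $1w$ and $2w$ as the children of the index $w$. For $w$ of length $i$, let $R_w\subseteq F^2$ be the set of values $(I^i[w],O^i[w])$ for which the following can be satisfied: the quantifier constraints at all proper descendants of $w$, and the clause constraints at all leaves of its subtree.

Write ";" for relational composition, and put $R'_w=H_{\pi_2};R_w;H_{\pi_2}$. Different subtrees have independent unknown entries. Therefore
$$R_w=\begin{cases}\bigcap_{\text{clauses}}H_{Z^n_{l_1}[w]};H_{Z^n_{l_2}[w]};H_{Z^n_{l_3}[w]}&\text{if }i=n,\\[2pt] R'_{1w}\cap R'_{2w}&\text{if }u_{i+1}\text{ is universal},\\[2pt] R'_{1w};R'_{2w}&\text{if }u_{i+1}\text{ is existential}.\end{cases}$$

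Call a relation *true* if it equals $F^2$, and *false* if it is reflexive and contained in $H^*_{\pi_2}$. By Lemma 4.2, these cases are exclusive, $H_{\pi_1}$ is true and $H_{\pi_2}$ is false. On such relations, intersection acts as conjunction and composition acts as disjunction. In particular, $R'_w$ has the same truth value as $R_w$.

By induction from the leaves, $R_w$ has the truth value of the remaining quantified formula under the assignment $w$. The system is satisfiable iff $(\pi_1,\pi_2)\in R_\varepsilon$. By Lemma 4.2, this holds iff the input formula is true. Lemma 4.1 completes the reduction. ∎

### 4.3 Linearly Ordered Thresholds

**Lemma 4.4 (Chains).** Suppose that $\Lambda$ is a chain and $\mathbb K$ has an edge polymorphism. Then $\mathbb K$ has an NU polymorphism. If $\Lambda=\{\lambda\}$, then $E_\lambda$ is the equality relation on $K$.

*Proof.* Let $\mathbb G$ be a structure of the same signature. The homomorphisms $\mathbb G\to\mathbb K$ form an algebra under the polymorphisms of $\mathbb K$. This algebra contains the constant maps, and by (F2) it lies in a congruence modular variety. Each $\lambda$-edge $e=(u,v)$ of $\mathbb G$ defines a tolerance
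$$\tau_e=\{(s,s'):(s(u),s'(v))\in E_\lambda\text{ and }(s'(u),s(v))\in E_\lambda\}.$$
Every $s$ is $\tau_e$-related to the constant map with value $s(u)$. Constant maps with $E_\lambda$-adjacent values are also $\tau_e$-related. Writing $\equiv_\lambda$ for connectedness in $(K,E_\lambda)$, we obtain
$$s(u)\equiv_\lambda s'(u)\ \Longrightarrow\ (s,s')\in\tau_e^*. \tag{3}$$

*First assertion.* Take $\mathbb G=\mathbb K^3$. Let $V_1$ consist of the triples $(a,b,a)$ and $(a,a,b)$, and let $V_2$ consist of the triples $(a,b,a)$ and $(a,b,b)$. By (F3), it suffices to join the first and third projections $p_1,p_3$ by a sequence of homomorphisms in which consecutive members agree on $V_1$ or on $V_2$.

Consider the family of all singletons and all $\lambda$-components of $\mathbb G$, for $\lambda\in\Lambda$. As $\Lambda$ is a chain, any two members are nested or disjoint. For a vertex $v$, let $Y_v$ be the smallest member that contains $v$ and meets $V_1\cup V_2$, if there is one. Let $X$ be the set of vertices $v$ for which $Y_v$ exists and meets $V_1$. Then $V_1\subseteq X$, and $V_2\setminus V_1$ is disjoint from $X$.

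Let $e=(u,v)$ be a $\lambda$-edge with $u\in X$ and $v\notin X$, and let $Y$ be its $\lambda$-component. If $Y$ missed $V_1\cup V_2$, we would have $Y_u=Y_v$, which is impossible. So $Y_u$ and $Y_v$ both exist and lie within $Y$. It follows that $Y$ meets both $V_1$ and $V_2$.

Write $u=(u_1,u_2,u_3)$. Since $Y$ meets $V_1$, we have $u_1\equiv_\lambda u_3$ or $u_1\equiv_\lambda u_2$. Since it meets $V_2$, we have $u_1\equiv_\lambda u_3$ or $u_2\equiv_\lambda u_3$. In every case $u_1\equiv_\lambda u_3$, so $(p_1,p_3)\in\tau_e^*$ by (3).

Let $\tau$ be the intersection of the $\tau_e$, over all edges leaving $X$, with the congruence "agree on $V_1\cap V_2$". The projections $p_1,p_3$ agree on $V_1\cap V_2$. Repeated use of (F4) therefore gives $(p_1,p_3)\in\tau^*$.

For $(s,s')\in\tau$, the map equal to $s$ on $X$ and to $s'$ elsewhere is a homomorphism. It agrees with $s$ on $V_1$ and with $s'$ on $V_2$. Inserting these maps into a $\tau$-chain from $p_1$ to $p_3$ gives the required sequence.

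*Second assertion.* Let $\mathbb G$ be a component of $\mathbb K$, and let $\tau$ be the intersection of all its $\tau_e$, loops included. By (3) and (F4), the inclusion map $\iota$ is $\tau^*$-related to a constant map. But $(\iota,s)\in\tau$ implies $E_\lambda(a)\subseteq E_\lambda(s(a))$ for every $a$ in $\mathbb G$, and hence $s=\iota$ by stiffness. So $\iota$ is constant, and the component is a point. ∎

### 4.4 The Classification

**Theorem 4.1 (Complexity of Proximity Unification).** Let $\mathcal S$ be a finite proximity relation over any qualification domain, with $\Lambda$, $\mathbb A$ and $\mathbb K$ as above.

1. $\mathrm{Unif}(\mathcal S,\Lambda)$ is in NP if $\mathbb K$ has an edge polymorphism, and is PSPACE-complete otherwise.
2. If $\mathcal S$ is strict and $\mathbf t\in\Lambda$, it is in P if $\mathbb A$ has an edge polymorphism, and is PSPACE-complete otherwise.
3. If $\Lambda$ is a chain, and in particular if $\mathcal D$ is linear, its complexity is as follows.

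   | Condition | Complexity |
   |---|---|
   | $\mathbb K$ has an NU polymorphism and $\mathbb A$ has a WNU polymorphism | in P |
   | $\mathbb K$ has an NU polymorphism and $\mathbb A$ has no WNU polymorphism | NP-complete |
   | $\mathbb K$ has no NU polymorphism | PSPACE-complete |

4. If $\Lambda=\{\lambda\}$, then $\mathbb K$ has an edge polymorphism iff it has an NU polymorphism, iff the deletions of Definition 3.1 reduce every component of $(A,E_\lambda)$ to a point. This says that every component is a dismantlable graph.

*Proof.* Item 1 follows from Lemma 3.2(1), Theorem 3.1(2) and Lemma 4.3.

In item 2, $E_{\mathbf t}$ is equality, so no element is dominated and $\mathbb K=\mathbb A$. Apply item 1 and Theorem 3.1(1).

For item 3, suppose that $\mathbb K$ has no NU polymorphism. By Lemma 4.4 it has no edge polymorphism, and item 1 applies. If it has an NU polymorphism, the problem is in NP and is polynomial-time equivalent to $\mathrm{CSP}(\mathbb A)$, by Theorem 3.1 and Lemma 4.1. Now apply (F1).

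For item 4, deleting a dominated element neither splits nor removes a component. The claim follows from Lemma 4.4, since every operation preserves equality. ∎

**Example 4.1.** Take $\mathcal D=\mathcal U$ and $\Lambda=\{0.8\}$. Let $\mathcal S$ give degree $0.8$ to the edges of a graph on constants, and degree $0$ to other distinct pairs.

1. For a path, unification is in P, because the median is an NU polymorphism.
2. In a 4-cycle no vertex is dominated, so unification is PSPACE-complete.
3. Join every vertex of a 4-cycle to every vertex of a path $a_1a_2a_3a_4$. After $a_1$ and $a_4$ are deleted, $a_2$ dominates all remaining vertices. Thus unification is in NP. The common neighbours of $a_1$ and $a_4$ are exactly the vertices of the cycle. Retraction to the reflexive 4-cycle, which is NP-complete (Feder and Hell 1998), therefore reduces to $\mathrm{CSP}(\mathbb A)$. So unification is NP-complete.
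4. The relation in item 3 becomes PSPACE-complete for $\Lambda=\{0.8,1\}$. Indeed, an edge polymorphism of $\mathbb A$ would preserve the common neighbours of $a_1$ and $a_4$, and would restrict to one of the 4-cycle. ∎

## 5 Goal Solving for SQCLP

### 5.1 Incompleteness of the Pruned Implementations

Implementations (B) and (C) of CRR (Section 5.1.3) process equations from left to right. Both solve an equation between two unbound variables by identifying them. Against a non-variable term, (B) tries all close root symbols, while (C) binds the variable to that term. Completeness in the flexible sense requires at least one answer whenever a ground solution exists. Both implementations violate this requirement.

**Example 5.1.** Over $\mathcal U$, let $\mathcal S(a_1,a_2)=\mathcal S(a_2,a_3)=\mathcal S(a_3,a_4)=0.8$, with degree $0$ for other distinct pairs. The goal
$$(X==Y)\sharp W_1,\quad(X==a_1)\sharp W_2,\quad(Y==a_4)\sharp W_3,$$
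with all thresholds $0.8$, has the solution $X=a_2$, $Y=a_3$. Implementation (B) identifies $X$ and $Y$, binds them to $a_1$ or $a_2$, and fails on the last equation. This refutes CRR's conjecture.

Now keep only $\mathcal S(a_1,a_2)=0.8$, which gives a transitive relation. The goal $(X==a_1)\sharp W_1,\ (X==a_2)\sharp W_2$, with thresholds $0.8$ and $1$, has the solution $X=a_2$. Implementation (C) binds $X$ to $a_1$ and fails.

Both search trees are finite, so neither failure is caused by depth-first search. ∎

### 5.2 Resolution with Proximity Constraints

We keep equations as constraints and test their joint satisfiability. Here $\mathcal S$ need not be finite unless stated.

A *store* is a finite set of primitive atoms and constraints of the forms
$$W\sqsubseteq d,\qquad W\sqsupseteq d,\qquad W\sqsubseteq\alpha\circ W',\qquad W\sqsubseteq\mathcal S(t,s).$$
A *model* of a store is a pair $(\eta,\rho)$ satisfying it, where $\eta$ is a valuation and $\rho$ maps qualification variables to $D\setminus\{\mathbf b\}$.

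**Definition 5.1 (Proximity Resolution).** A state consists of a store and a list of pending defined atoms. To *post* $A\sharp W$, make it pending if $A$ is defined, store $A$ if it is primitive, and store $W\sqsubseteq\mathcal S(t,s)$ if $A$ is $t==s$.

The initial state posts the atoms of $G$ and stores $W_i\sqsupseteq\beta_i$ whenever $\beta_i\neq{?}$.

A step removes a selected pending atom $p'(\bar t')\sharp W$. It chooses a fresh variant $p(\bar t)\xleftarrow{\alpha}B_1\sharp w_1,\dots,B_m\sharp w_m$ of a clause with $\mathcal S(p',p)\ne\mathbf b$, and fresh variables $W'_j$. It posts each $B_j\sharp W'_j$ and stores
$$W\sqsubseteq\mathcal S(p',p)\sqcap\alpha,\qquad W\sqsubseteq\mathcal S(t_i',t_i),\qquad W\sqsubseteq\alpha\circ W'_j,\qquad W'_j\sqsupseteq w_j\ \ (w_j\ne{?}).$$

States whose stores have no model are discarded. A store reached with no pending atoms is *computed*. It *represents* the answers $\langle\eta,\rho,\emptyset\rangle$ given by its models, restricted to the variables of $G$. ∎

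CRR's abstract system likewise expands each computed constraint into its instances. The next two lemmas reduce the test for a model to unification.

**Lemma 5.1 (Eliminating Qualifications).** Let $\mathcal S$ be finite. Consider a store generated as above, and let $(t_e,s_e)$, for $1\le e\le k$, be the pairs in its proximity constraints. There is a set $M\subseteq L^k$ such that a valuation $\eta$ extends to a model iff

- $\eta$ satisfies the primitive atoms, and
- for some $\bar\lambda\in M$, it solves all equations $t_e\approx_{\lambda_e}s_e$.

Membership in $M$ can be tested with polynomially many operations of $\mathcal D$. If $\mathcal D$ is stable, or no goal threshold is "?", then $M$ is empty or has a least element. This element can be found with polynomially many operations.

*Proof.* The constraints $W\sqsubseteq\alpha\circ W'$ arrange the qualification variables in a forest, whose roots are those of the goal. Replace each $\mathcal S(t_e,s_e)$ by $\lambda_e$. The upper bounds then have a greatest solution $\rho_{\bar\lambda}$ in $D$, computed by taking meets from the leaves to the roots.

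Let $M$ consist of the vectors $\bar\lambda\in L^k$ for which $\rho_{\bar\lambda}$ avoids $\mathbf b$ and satisfies the lower bounds. By monotonicity $M$ is upward closed, and the stated equivalence holds. For its forward direction, take $\lambda_e=\mathcal S(t_e\eta,s_e\eta)$.

Distributivity gives $\rho_{\bar\lambda\sqcap\bar\lambda'}=\rho_{\bar\lambda}\sqcap\rho_{\bar\lambda'}$. For $\bar\lambda,\bar\lambda'\in M$, none of these meets equals $\mathbf b$ under either extra hypothesis. In a stable domain, $d\sqcap e\sqsupseteq d\circ e\ne\mathbf b$. With explicit goal thresholds, all values within a tree lie above the threshold of its root.

Thus $M$ is closed under meets. If it is nonempty, the $e$-th coordinate of its least element is the least $\lambda\in L$ with $(\mathbf t,\dots,\lambda,\dots,\mathbf t)\in M$. ∎

**Lemma 5.2 (Combining with Primitives).** Let $\mathcal S$ be finite and $\mathcal C$ flat, and suppose that satisfiability of finite sets of primitive atoms is decidable. Then joint satisfiability of such a set $\Pi$ and an instance $U$ of $\mathrm{Unif}(\mathcal S,L)$ is decidable.

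*Proof.* Let $V$ be the set of variables of $\Pi$, and let $B_0$ be the set of basic values occurring in $A$ or $U$. We claim that there is a joint solution iff some substitution $\tau:V\to V\cup B_0$ has both of the following properties:

- $\Pi\tau$ is satisfiable;
- $U\tau$ is solvable when the variables of $V$ are frozen as distinct new constants outside $A$.

There are finitely many choices of $\tau$, so the claim gives a decision procedure.

Replacing a nullary symbol outside $A$ throughout by a ground term cannot decrease proximity, because this symbol is close only to itself. Given $\tau$, replace the frozen constants by their values in a solution of $\Pi\tau$. This gives a joint solution.

Conversely, by flatness a joint solution $\eta$ maps $V$ to basic values. Let $X\tau=X\eta$ if this value lies in $B_0$. Otherwise let $X\tau$ be a fixed representative of the variables of $V$ with the same value. Then $\eta$ satisfies $\Pi\tau$. Replacing each of the values of $V$ outside $B_0$ by the corresponding frozen constant gives a solution of $U\tau$. ∎

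**Theorem 5.1 (Correctness and Cost of Goal Solving).** Let $\mathcal S,\mathcal D,\mathcal C$ be arbitrary, with no expressibility assumption. Fix a program, a goal and any selection rule.

1. Every answer represented by a computed store is a ground solution. For every solution $\langle\sigma,\mu,\Pi\rangle$, a single computed store represents $\langle\sigma\nu,\mu,\emptyset\rangle$ for all $\nu\in\mathrm{Sol}(\Pi)$. In particular, the system is correct in the sense of CRR.
2. Under the hypotheses of Lemma 5.2, and with computable operations and order in $\mathcal D$, every step is effective. A goal consisting of equations terminates, with one computed store if it has a solution and with none otherwise.
3. Suppose that $\mathcal S$ is finite, that no primitive atoms occur, and that $\mathcal D$ is stable or no goal threshold is "?". Then testing a store reduces, with polynomially many operations of $\mathcal D$, to one instance of $\mathrm{Unif}(\mathcal S,L)$. Every such instance arises from a goal. Hence Theorem 4.1 gives the cost of the test. It determines the complexity class whenever $\mathcal D$ is linear or $\mathcal S$ is strict.

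*Proof.* Item 1 adapts the usual lifting argument for CLP (Jaffar et al. 1998).

*Soundness.* Fix a model $(\eta,\rho)$ of a computed store. We show that $A\eta\sharp\rho(W)\Leftarrow\emptyset$ is derivable for each posted atom $A\sharp W$, by induction in reverse order of posting. Primitive atoms and equations use SQPA and SQEA. For a defined atom, apply SQDA to the clause that resolved it, with $\theta=\eta$, $d_i=\rho(W)$ and $e_j=\rho(W'_j)$. The stored constraints and distributivity give the side conditions. The goal thresholds hold because they were stored initially.

*Completeness.* We construct a derivation while maintaining a substitution $\sigma'$ and an assignment $\rho$ that agree with $\sigma$ and $\mu$ on the goal variables. We keep two invariants:

- $(\sigma'\nu,\rho)$ is a model of the store for every $\nu\in\mathrm{Sol}(\Pi)$;
- each pending atom $A\sharp W$ has a chosen proof tree for $A\sigma'\sharp\rho(W)\Leftarrow\Pi$.

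Posting an atom that has such a proof preserves both invariants. This is immediate except for equations. For those, SQEA and (1) give
$$\rho(W)\sqsubseteq\mathcal S(\hat t,\hat s)\sqsubseteq\mathcal S(\hat t\nu,\hat s\nu)=\mathcal S(t\sigma'\nu,s\sigma'\nu).$$
So the invariants hold initially.

Resolve a selected atom with the clause at the root of its proof tree. Extend $\sigma'$ to the fresh clause variables according to $\theta$, and set $\rho(W'_j)=e_j$. The premises and side conditions of SQDA preserve the invariants, with the displayed inequality applied to the head equations. Each store has a model because $\Pi$ is satisfiable. The total number of SQDA nodes in the chosen trees decreases at every step. We therefore reach a computed store, and it does not depend on $\nu$.

Item 2 follows from Lemmas 5.1 and 5.2, since a goal consisting of equations has no pending atoms.

For item 3, use the least element of $M$ in Lemma 5.1. Conversely, an equation $t\approx_\lambda s$ is the goal atom $(t==s)\sharp W$ with threshold $\lambda$. Finally, $\mathbf t\in L$, and $L$ is a chain when $\mathcal D$ is linear. ∎

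## 6 Conclusions

For finite proximity relations and flat constraint domains with a decision procedure, SQCLP has a sound and complete goal solving system in which equations cause no divergence. Over linear qualification domains the cost of solving equations is fully classified, for every finite relation and every set of thresholds. Over arbitrary domains it is fully classified for strict relations with the top threshold available.

We have not obtained the full trichotomy for non-strict relations with incomparable thresholds. Theorem 3.1, Lemma 4.1 and Theorem 4.1 leave exactly one case:

- $\mathbb K$ has an edge polymorphism but no NU polymorphism, and
- $\mathbb A$ has a WNU polymorphism but no edge polymorphism.

In this case we prove membership in NP, but not in P. The proof of Theorem 3.1(3) would give membership in P if a pp-definition of $R$ could be computed in polynomial time. The existence of polynomial-length definitions in the presence of an edge polymorphism is a conjecture of Bulín and Kompatscher (2023).
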